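\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{A Short Proof of the Size Bound for Edge Fault-Tolerant Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bodwin, Dinitz, and Robelle proved that every $n$-node graph has a $(2k-1)$-spanner that tolerates $f$ edge faults and has $O(k^2 f^{\lfloor k/2\rfloor/k} n^{1+1/k} + kfn)$ edges. We give a short, self-contained proof of this theorem, which also lowers the factor $k^2$ to $k$. As in the original argument, we count walks whose edges alternate between light and heavy. We build these walks greedily from a single node, and we bound the number with a common endpoint by assigning them disjoint events in one probability space. No degree regularization, bootstrapping, or recursion is needed. The polynomial-time version of the theorem improves in the same way.
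\end{abstract}

\section{Introduction}

Let $G=(V,E,w)$ be a simple undirected graph with nonnegative edge weights, and write $d_G$ for its shortest-path distance. A \emph{$t$-spanner} of $G$ is a spanning subgraph in which no distance grows by more than a factor of $t$ \cite{PS89,PU89}. Alth\"ofer et al.~\cite{ADDJS93} showed that a greedy algorithm finds a $(2k-1)$-spanner with $O(n^{1+1/k})$ edges in any $n$-node graph. Our subject is the number of additional edges needed if the guarantee must survive edge failures.

\begin{definition}[Fault-Tolerant Spanners]
A spanning subgraph $H$ of $G$ is an \emph{$f$-edge fault-tolerant ($f$-EFT) $t$-spanner} if $H\setminus F$ is a $t$-spanner of $G\setminus F$ for every set $F$ of at most $f$ edges.
\end{definition}

Chechik, Langberg, Peleg, and Roditty~\cite{CLPR10} constructed $f$-EFT $(2k-1)$-spanners with $O(fn^{1+1/k})$ edges. Work on a fault-tolerant greedy algorithm \cite{BDPW18,BP19,DR20,BDR21} reduced this to $O(f^{1-1/k}n^{1+1/k})$. Bodwin, Dinitz, and Robelle then showed that the exponent of $f$ need never exceed $1/2$. Throughout the paper, put
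$$
\alpha := \frac{\lfloor k/2\rfloor}{k} =
\begin{cases}
1/2-1/(2k) & k \text{ odd},\\
1/2 & k \text{ even}.
\end{cases}
$$

\begin{theorem}[EFT upper bound \cite{BDR22}]\label{thm:old}
For all positive integers $n,f,k$, every $n$-node graph has an $f$-EFT $(2k-1)$-spanner with $O(k^2 f^{\alpha} n^{1+1/k}+kfn)$ edges.
\end{theorem}

By the lower bounds of~\cite{BDPW18}, the exponent $\alpha$ is optimal for $k=2$ and, under the Erd\H{o}s girth conjecture, for every odd $k$. The counting method behind Theorem~\ref{thm:old} has since been applied to emulators~\cite{BDN23}, bounded-degree faults~\cite{BHP24}, and parallel greedy spanners~\cite{BHHT25}. For the last of these, Popova and Tzalik~\cite{PT26} also found a short clustering argument. For Theorem~\ref{thm:old} itself, recent papers \cite{PT26,PPT26} still refer to~\cite{BDR22}, and we know of no other proof.

\subsection{Our Results}

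We give a simpler proof, which yields a slightly stronger statement.\footnote{A bound with linear dependence on $k$ is quoted in passing in the introduction of~\cite{PT26}. We do not know of a proof of such a bound in the literature.} All implied constants in this paper are absolute.

\begin{theorem}[Main Result]\label{thm:main}
For all positive integers $n,f,k$, every $n$-node graph has an $f$-EFT $(2k-1)$-spanner $H$ with
$$|E(H)| = O\left(k f^{\alpha} n^{1+1/k}+kfn\right).$$
\end{theorem}

\paragraph{Algorithmic Efficiency.}
The greedy algorithm behind Theorem~\ref{thm:main} searches over all fault sets. Using the approximate test of Dinitz and Robelle~\cite{DR20} instead, \cite{BDR22} obtained $O(k^{5/2}f^\alpha n^{1+1/k}+k^2fn)$ edges in polynomial time. Our analysis covers this variant too.

\begin{theorem}\label{thm:poly}
Given an $n$-node graph and positive integers $f,k$, one can compute in polynomial time an $f$-EFT $(2k-1)$-spanner with $O(k^{3/2} f^{\alpha} n^{1+1/k}+k^2fn)$ edges.
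\end{theorem}

\section{Technical Overview}

\paragraph{Background on the Moore Bound.}
A graph of large average degree contains many paths of length $k$ (a \emph{counting lemma}). If it has no cycle of length at most $2k$, no two of these paths have the same pair of endpoints (a \emph{dispersion lemma}). Comparing the two facts gives the classical bound of $O(n^{1+1/k})$ edges.

\paragraph{Background on EFT Spanners.}
A greedy EFT spanner may have short cycles. However, each edge has on average $O(f)$ \emph{partners}, and every short cycle contains a partner of its heaviest edge. The insight of~\cite{BDR22} is to exploit this by counting \emph{alternating} paths, in which each even-numbered edge is heavier than its neighbors, and to count only those that contain no pair of partners. We keep this plan.

In~\cite{BDR22} the plan is carried out as follows. Nodes are first split to control the maximum degree. Counting takes three lemmas: an induction finds one alternating path, a deletion argument finds $kn$ of them, and a random subgraph argument with concentration bounds amplifies this number while removing pairs of partners. Dispersion takes two more lemmas. One finds $O(kf)$ candidates for the heaviest edge of a path with given endpoints. The other recurses on both sides of that edge, with cases according to parity.

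\subsection{Our Approach}

\paragraph{Counting.}
In each of $2k$ rounds, every node claims $2D$ of its lightest and $2D$ of its heaviest remaining edges. We start at an edge that was never claimed and walk backward through the rounds, taking light and heavy edges in turn. Such a walk is automatically alternating. If a round offers too many partners of edges already used, we skip it. Fewer than $k$ rounds are skipped, so we get $D^k$ walks directly.

Removing one extreme edge per node is how~\cite{BDR22} finds its first alternating path. Reserving edges in rounds, and then descending through the rounds past forbidden choices, is the idea of Milans's \emph{height table} for monotone paths~\cite{Mil17}, which builds on an argument of R\"odl.

\paragraph{Dispersion.}
Consider two of our walks that use the same rounds and end at the same node. The heaviest edge in their symmetric difference is even-numbered in one walk and has a partner in the other. Now mark edges at random with probability about $1/f$. At most one of the two walks can have all its even-numbered edges marked and all partners of its edges unmarked. For each walk this happens with probability at least $2^{-O(k)}f^{-\lfloor k/2\rfloor}$, which explains the exponent $\alpha$.

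The marking argument is the standard proof of Tuza's set-pair inequality~\cite{Tuz87}, a relative of the inequality of Bollob\'as~\cite{Bol65}. We give it in full, and no cited result is used as a black box below.

\section{From Greedy Spanners to Strong Blocking Sets}\label{sec:greedy}

Nothing in this section is new. Sort the edges by weight and fix an order among ties. From now on, ``lighter'' and ``heavier'' refer to this total order. The following notion from~\cite{BDR22} refines the blocking sets of~\cite{BP19}.

\begin{definition}[Strong Blocking Sets]
Let $B$ be a set of unordered pairs of distinct edges of $H$, and call two edges \emph{partners} if they form a pair in $B$. Then $B$ is a \emph{strong $2k$-blocking set} if every cycle of $H$ with at most $2k$ edges contains a partner of its heaviest edge.
\end{definition}

The \emph{greedy algorithm} of~\cite{BDPW18} begins with $H=(V,\emptyset)$ and scans the edges from lightest to heaviest. It adds $e=uv$ exactly when some set $F_e$ of at most $f$ edges of the current $H$ satisfies $d_{H\setminus F_e}(u,v)>(2k-1)w(e)$.

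\begin{lemma}\label{lem:greedy}
The greedy algorithm returns an $f$-EFT $(2k-1)$-spanner $H$ with a strong $2k$-blocking set of size at most $f|E(H)|$.
\end{lemma}

\begin{lemma}\label{lem:poly}
In polynomial time one can compute an $f$-EFT $(2k-1)$-spanner $H$ with a strong $2k$-blocking set of size at most $(2k-1)f|E(H)|$.
\end{lemma}

The routine proofs are included in Appendix~\ref{app:greedy}.

\section{From Strong Blocking Sets to Sparsity}

\begin{theorem}\label{thm:tech}
Let $f,k$ be positive integers, and let $H$ be a simple $n$-node graph with totally ordered edges. If $H$ has a strong $2k$-blocking set of size at most $f|E(H)|$, then
$$|E(H)| = O\left(kf^{\alpha}n^{1+1/k}+kfn\right).$$
\end{theorem}

Theorem~\ref{thm:main} follows from this and Lemma~\ref{lem:greedy}. Theorem~\ref{thm:poly} follows from Lemma~\ref{lem:poly} by using $(2k-1)f$ in place of $f$, since $\alpha\le 1/2$.

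\subsection{Setup}

Let $\Delta:=4f$. The average number of partners of an edge is at most $2f$, so at most half of the edges have more than $\Delta$ partners. As in~\cite{BDR22}, delete these edges and the pairs that contain them. The remaining pairs are a strong $2k$-blocking set for the remaining graph. At the cost of a factor $2$, we may therefore assume that \emph{every edge has at most $\Delta$ partners}.

Fix an integer $D\ge\Delta$ and suppose that $|E(H)|>8kDn$. Our goal is to bound $D$.

We run rounds $1,2,\dots,2k$, starting with all edges unclaimed. In each round the nodes take turns in any order. On its turn, a node claims its $2D$ lightest unclaimed incident edges as its \emph{light bundle} for that round. It then claims its $2D$ heaviest unclaimed incident edges as its \emph{heavy bundle}. If too few edges remain for a bundle, it takes those that are left. Each claimed edge thus has exactly one round and one owner. The rule gives the following property.
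\begin{itemize}
\item[$(\star)$] If an edge $e$ incident to $v$ is still unclaimed after round $r$, then both bundles of $v$ in round $r$ have $2D$ edges. Those in the light bundle are lighter than $e$, and those in the heavy bundle are heavier than $e$.
\end{itemize}
At most $2k\cdot 4D\cdot n$ edges are claimed, so some edge $e_0$ is never claimed. Let $s$ be an endpoint of $e_0$.

\begin{definition}[Good Walks]
A walk $(v_0,e_1,v_1,\dots,e_k,v_k)$ with $v_0=s$ is \emph{good} if
\begin{enumerate}
\item[(a)] each $e_i$ belongs to a bundle of $v_{i-1}$, which is light for odd $i$ and heavy for even $i$;
\item[(b)] the rounds of $e_1,\dots,e_k$ are strictly decreasing; and
\item[(c)] no two of $e_1,\dots,e_k$ are partners.
\end{enumerate}
Its \emph{schedule} is the set of $k$ rounds that it uses. Its \emph{peaks} are the $\lfloor k/2\rfloor$ edges $e_2,e_4,\dots$.
\end{definition}

By (b), a good walk repeats no edge, and $e_{i-1}$ is still unclaimed after the round of $e_i$. So (a) and $(\star)$ show that \emph{each peak is heavier than its neighbors on the walk}.

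\subsection{Counting Lemma for Good Walks}

\begin{lemma}[Counting Lemma]\label{lem:count}
There are at least $D^k$ good walks.
\end{lemma}

\begin{proof}
Start with the empty walk at $s$ and scan the rounds $r=2k,2k-1,\dots,1$, stopping once the walk has $k$ edges. Suppose that on reaching round $r$ the walk has $j<k$ edges and ends at $v_j$. The edge $e_j$ is incident to $v_j$ and is unclaimed after round $r$; this also holds for $j=0$. By $(\star)$, the round-$r$ bundle of $v_j$ of the kind that (a) requires for $e_{j+1}$ has $2D$ edges. If at least $D$ of them have no partner on the current walk, append any one of those. Otherwise, skip round $r$.

Whatever choices we make, the final walk has at most $k$ edges, and these have at most $k\Delta$ partners in total. Every skipped round contains more than $D\ge\Delta$ of these partners, and no edge belongs to two rounds. Hence fewer than $k$ of the $2k$ rounds are skipped, and the walk does reach length $k$. It is good by construction. There were at least $D$ choices for each of its $k$ edges, and different choices give different walks.
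\end{proof}

\subsection{Dispersion Lemma for Good Walks}

\begin{lemma}\label{lem:cross}
If two distinct good walks have the same schedule and the same last node, then some peak of one has a partner on the other.
\end{lemma}

\begin{proof}
Write the walks as $P=(v_0,e_1,\dots,e_k,v_k)$ and $Q=(v'_0,e'_1,\dots,e'_k,v'_k)$. An edge that lies on both has the same position in both, determined by its round. It also has the same direction in both, away from its owner.

Let $X$ be the set of edges that lie on exactly one of the walks. Since $P\ne Q$, it follows that $X\neq\emptyset$. By symmetry, assume that the heaviest edge of $X$ lies on $P$, and let it be $e_i$.

Suppose that $i$ is odd. If $i>1$, then the peak $e_{i-1}$ is heavier than $e_i$, so it lies on both walks, and $v_{i-1}=v'_{i-1}$. If $i=1$, this equality holds because both walks start at $s$. In the same way $v_i=v'_i$, using the peak $e_{i+1}$ if $i<k$ and the common last node if $i=k$. As $H$ is simple, we get $e_i=e'_i$, contradicting $e_i\in X$. Hence $e_i$ is a peak.

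The walks have the same endpoints and neither repeats an edge, so every node has even degree in $X$. Thus $X$ is a union of edge-disjoint cycles. The cycle through $e_i$ has at most $|X|\le 2k$ edges, and $e_i$ is its heaviest edge, so it contains a partner of $e_i$. By (c), this partner is not on $P$. It is therefore on $Q$.
\end{proof}

\begin{lemma}[Dispersion Lemma]\label{lem:disp}
At most $3^k(\Delta+1)^{\lfloor k/2\rfloor}$ good walks have a given schedule and a given last node.
\end{lemma}

\begin{proof}
Mark each edge independently with probability $p:=1/(\Delta+1)$. For each such walk $P$, let $A_P$ be the event that every peak of $P$ is marked and no partner of an edge of $P$ is marked. There are at most $k\Delta$ such partners, and by (c) none of them is a peak of $P$. Since $(1-p)^{\Delta}=(1+1/\Delta)^{-\Delta}>1/3$, we have
$$\Pr[A_P]\ \ge\ p^{\lfloor k/2\rfloor}(1-p)^{k\Delta}\ \ge\ (\Delta+1)^{-\lfloor k/2\rfloor}\,3^{-k}.$$
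By Lemma~\ref{lem:cross}, for any two of these events there is an edge that one requires to be marked and the other requires to be unmarked. So the events are disjoint, and their probabilities sum to at most $1$.
\end{proof}

\subsection{Completing the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
There are $n$ possible last nodes and at most $2^{2k}$ schedules. Lemmas~\ref{lem:count} and~\ref{lem:disp} give
$$D^k\ \le\ n\cdot 4^k\cdot 3^k(\Delta+1)^{\lfloor k/2\rfloor},
\qquad\text{that is,}\qquad
D\le 12(\Delta+1)^{\alpha}n^{1/k}.$$
This inequality fails for $D:=\Delta+\lceil 12(\Delta+1)^{\alpha}n^{1/k}\rceil$. For this $D$, then, the assumption $|E(H)|>8kDn$ is false. Allowing for the edges deleted at the start, the original graph has at most
$$16kDn = O\left(kf^{\alpha}n^{1+1/k}+kfn\right)$$
edges.
\end{proof}

\appendix

\section{Proofs Deferred from Section~\ref{sec:greedy}}\label{app:greedy}

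These arguments follow \cite{BDPW18,BP19,DR20,BDR22}.

\begin{proof}[Proof of Lemma~\ref{lem:greedy}]
Fix a set $F$ of at most $f$ edges, and let $e=uv$ be an edge of $G\setminus F$. If $e$ was added, it lies in $H\setminus F$. If it was rejected, then $d_{H\setminus F}(u,v)\le(2k-1)w(e)$ held at that time, and later additions only shorten distances. So this inequality holds at the end in both cases. Summing it along shortest paths of $G\setminus F$ shows that $H\setminus F$ is a $(2k-1)$-spanner of $G\setminus F$.

Let $B:=\{\{e,x\} : e\in E(H),\ x\in F_e\}$, so that $|B|\le f|E(H)|$. Consider a cycle of $H$ with at most $2k$ edges and heaviest edge $e=uv$. When $e$ was scanned, the rest of the cycle was already in $H$ and formed a $u$--$v$ path of weight at most $(2k-1)w(e)$. This path must meet $F_e$, so the cycle contains a partner of $e$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:poly}]
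Scan the edges in the same order, but test $e=uv$ as follows. Using breadth-first search, repeatedly find a $u$--$v$ path with at most $2k-1$ edges in the current $H$ that is edge-disjoint from those already found for $e$. If $f+1$ paths are found, reject $e$. Otherwise add $e$, and let $F_e$ consist of the at most $(2k-1)f$ edges on the paths found. Each test takes at most $n$ searches.

If $e$ is rejected, then any set of at most $f$ faults misses one of the $f+1$ paths, and that path has weight at most $(2k-1)w(e)$. If $e$ is added, then $F_e$ meets every $u$--$v$ path with at most $2k-1$ edges that was present before $e$. The spanner property and the blocking set $B$ now follow exactly as in the previous proof, with $|B|\le(2k-1)f|E(H)|$.
\end{proof}

\end{document}
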